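\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The sharp bound on the number of cliques in graphs with a large forbidden clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Wei proved that a graph on $n$ vertices with no $K_t$-minor has at most $3^{2t/3+o(t)}n$ cliques, and asked for the exact maximum. For all sufficiently large $t$, we find the best possible bound that is linear in $n$. It has order $3^{2t/3}n/t$, and it is attained precisely by the cockades built from the complement of a certain matching. We also give a formula for the maximum for each $n$. The formula is explicit outside a bounded number of residue classes of $n$ modulo a period of about $2t/3$. In each of those classes it involves one absolute constant, which we do not evaluate.
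\end{abstract}

\section{Introduction}

By the theorems of Tur\'an and Zykov \cite{Zy}, the same graph has the most edges and the most cliques among the $K_t$-free graphs of a given order. When a large clique is forbidden as a minor, the two problems behave differently. Kostochka \cite{Ko} and Thomason \cite{Th} showed that a graph with no $K_t$-minor has average degree $O(t\sqrt{\log t})$, and random graphs show that this is tight. The known examples with many cliques are instead built from nearly complete graphs.

Let $f(n,t)$ be the maximum number of cliques, including the empty one, in a graph on $n$ vertices with no $K_t$-minor. Norine, Seymour, Thomas, and Wollan \cite{NSTW} and Reed and Wood \cite{RW} showed that $f(n,t)$ grows linearly in $n$. The dependence on $t$ was improved by Fomin, Oum, and Thilikos \cite{FOT}, and Lee and Oum \cite{LO} made it exponential, answering a question of Wood \cite{Wo}. Fox and Wei \cite{FW} then found the correct base, proving that
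\[ f(n,t)\le 3^{2t/3+O(t^{1/2}\log^{5/4}t)}\,n. \]
Their method has since given bounds that are asymptotically sharp in the exponent for cliques of a given order (Shi and Wei \cite{SW}) and for maximal cliques (Hou and Zhao \cite{HZ}). Exact results are known for small $t$: Wood \cite{Wo1} proved that $f(n,t)=2^{t-2}(n-t+3)$ for $3\le t\le 9$ and $n\ge t-2$. Fox and Wei asked for the exact value in general, and suggested that large $t$ might be approachable. That is the subject of this paper.

Let $J(a,b)$ be the graph on $2a+b$ vertices whose complement consists of $a$ disjoint edges and $b$ isolated vertices. Put $\ell=\lfloor (t-2)/3\rfloor$. For $0\le k\le \ell$, the graph
\[ B_k=J(2k+1,\,t-2-3k) \]
has $t+k$ vertices, clique number $t-1-k$, and no $K_t$-minor. Its number of cliques is
\[ c_k=3\cdot 2^{t-2}(9/8)^k. \]
For the largest of these graphs we write
\[ B=B_\ell,\qquad M=c_\ell,\qquad w=t-1-\ell,\qquad p=2\ell+1. \]
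Thus $B$ has $w+p$ vertices, clique number $w$, and $M$ cliques.

To \emph{paste} two disjoint graphs is to identify a clique of one with a clique of the same order in the other. A \emph{$(B,w)$-cockade} is either $B$, or the result of pasting two $(B,w)$-cockades along a clique of order $w$. These constructions are not new. The graphs $B_k$ give the lower bounds in \cite{FW}, and Wood \cite{Wo,Wo1} counted cliques in such graphs and in their cockades. We prove the matching upper bound.

\begin{thm}\label{main}
Let $t$ be sufficiently large. Every graph on $n>w$ vertices with no $K_t$-minor has at most
\[ 2^w+\frac{M-2^w}{p}\,(n-w) \]
cliques. Equality holds if and only if the graph is a $(B,w)$-cockade.
\end{thm}

In particular, $f(n,t)=\Theta(3^{2t/3}n/t)$ for $n\ge 4t/3$. The coefficient of $n$ in the theorem is $(\gamma+o(1))3^{2t/3}/t$, where $\gamma$ is $1$, $(8/9)^{1/3}$, or $(9/8)^{1/3}$ according as $t$ is $0$, $1$, or $2$ modulo $3$.

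The proof has three main steps. In Subsection \ref{cores}, we show that almost all cliques lie in \emph{blocks}, which are very dense subgraphs on about $4t/3$ vertices. In Subsection \ref{inblock}, we bound the number of cliques in a block exactly. In Subsection \ref{cover}, we show that any two blocks are separated by a small set, so that blocks cannot overlap more efficiently than they do under pasting.

These tools also handle the orders $n$ for which there is no cockade. We begin with $t\le n<4t/3$, where $f(n,t)$ was determined in \cite{FW} up to a factor $2^{o(t)}$.

\begin{thm}\label{small}
\begin{enumerate}
\item[(a)] If $4000\le k\le\ell$, then $f(t+k,t)=c_k$, and $B_k$ is the only extremal graph.
\item[(b)] For each $k\ge0$ there is a constant $\rho_k$ such that $f(t+k,t)=\rho_k2^t$ for all sufficiently large $t$.
\end{enumerate}
\end{thm}

For a sequence $y=(y_1,\dots,y_q)$ of integers between $0$ and $\ell$, define
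\[ \sigma(y)=y_1+2\sum_{i=2}^q y_i,\qquad
\Phi(y)=c_{\ell-y_1}+\sum_{i=2}^q\left(c_{\ell-y_i}-2^{w+y_i}\right). \]

\begin{thm}\label{all}
Let $t$ be sufficiently large and $n>w$. Write $n=w+qp-D$ with $q\ge1$ and $0\le D<p$.
\begin{enumerate}
\item[(a)] If $D\ge14$, then $f(n,t)=(q-1)(M-2^w)+f(t+\ell-D,t)$.
\item[(b)] If $D\le13$, then $f(n,t)$ is the maximum of $\Phi(y)$ over all integer sequences $y_1\ge\dots\ge y_q\ge0$ with $\sigma(y)=D$.
\end{enumerate}
\end{thm}

The last term in (a) equals $2^{t+\ell-D}$ if $D>\ell$, and $c_{\ell-D}$ if $D\le\ell-4000$. For the other $4000$ values of $D$ it equals $\rho_{\ell-D}2^t$, which is exponentially smaller than $M$. So for large $t$, all that we leave undetermined is the finite list of absolute constants $\rho_k$ with $k<4000$. The threshold $14$ cannot be lowered: for $D=13$ and $q=7$, the sequence $(1,\dots,1)$ beats the formula in (a), since $7/9<1-(8/9)^{13}$.

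\medskip
\noindent{\bf Organization:} Section \ref{few} develops the counting tools and proves Theorem \ref{small}. Section \ref{structure} describes the blocks, and Section \ref{exact} proves Theorems \ref{all} and \ref{main}. We close with some open problems.

We write $|G|$, $c(G)$, $\omega(G)$, and $h(G)$ for the number of vertices, the number of cliques, the clique number, and the order of the largest clique minor of $G$. \emph{Missing edges} and \emph{missing degrees} are edges and degrees in the complement. A $K_t$-minor free graph $G$ is \emph{extremal} if $c(G)=f(|G|,t)$. Logarithms written $\log$ are base two. Asymptotic notation refers to $t\to\infty$ and is uniform in all other parameters.

\section{Counting cliques in graphs with few vertices}\label{few}

We first bound the number of vertices that can be added to the complement of a matching without creating a $K_t$-minor. We then compare the number of cliques in an arbitrary graph with the number in such a subgraph. Theorem \ref{small}(a) follows by combining the two estimates.

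\subsection{Clique minors in very dense graphs}

The one-vertex branch sets of a clique minor form a clique, so $h(H)\le(|H|+\omega(H))/2$ for every graph $H$. Fox and Wei showed that this is tight for very dense graphs.

\begin{lem}[{\cite[Lemma 2.1]{FW}}]\label{dense}
If $H$ has maximum missing degree at most $d$ and $|H|\ge\omega(H)+2d^2+2$, then $h(H)=\lfloor(|H|+\omega(H))/2\rfloor$.
\end{lem}

Taking a maximum clique of $J(a,b)$ and pairing up the other vertices shows that $h(J(a,b))=\lfloor(3a+2b)/2\rfloor$ for all $a$ and $b$. Define the \emph{slack} of $J=J(a,b)$ to be
\[ s=2t-1-3a-2b. \]
Then $J$ is $K_t$-minor free if and only if $s\ge0$. Adding a missing edge turns $J(a,b)$ into $J(a-1,b+2)$ and lowers the slack by one. The graphs of slack zero are $B_0,\dots,B_\ell$. From $|J|=2a+b$ and $c(J)=3^a2^b$ we get
\begin{equation}\label{Jcount}
|J|=t+\frac{a-s-1}{2},\qquad c(J)=M\,2^{-s/2}(9/8)^{(a-p)/2}.
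\end{equation}
Consequently, if $|J|=t+k-m$ with $0\le k\le\ell$, then
\begin{equation}\label{Jk}
a-s=2k+1-2m,\qquad c(J)=c_k\,(3/4)^s(8/9)^m.
\end{equation}

\begin{lem}\label{extra}
Let $H$ be a $K_t$-minor free graph with an induced subgraph $J\cong J(a,b)$ of slack $s$.
\begin{enumerate}
\item[(i)] If $H$ has maximum missing degree at most $d$, then $|H|-|J|\le s+2d^2$.
\item[(ii)] If each vertex outside $J$ has fewer than $a-s$ non-neighbors in $J$, then $|H|-|J|\le s$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), Lemma \ref{dense} shows that $|H|+\omega(H)\le2t-1$ or $|H|\le\omega(H)+2d^2+1$. Since $\omega(H)\le t-1$, in both cases $|H|+\omega(H)\le2t-1+2d^2$. On the other hand, $|J|+\omega(H)\ge3a+2b=2t-1-s$. Subtracting gives (i).

For (ii), suppose there are $s+1$ vertices outside $J$. Each is adjacent to both ends of at least $s+1$ missing edges of $J$, so we can assign distinct such missing edges to them. Contract each of these vertices into an end of its missing edge. This adds $s+1$ edges to $J$ and produces a $K_t$-minor, a contradiction.
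\end{proof}

Call a $K_t$-minor free graph \emph{saturated} if adding any missing edge creates a $K_t$-minor. Each $B_k$ is saturated, and so is every extremal graph.

\begin{lem}\label{attach}
Let $X$ be a saturated induced subgraph of a $K_t$-minor free graph $G$. For each component $C$ of $G-X$, the set $N(C)$ of its neighbors in $X$ is a clique.
\end{lem}

\begin{proof}
Otherwise, contracting a path through $C$ adds a missing edge to $X$.
\end{proof}

\subsection{A weighted peeling process}

The peeling process, which goes back to Kleitman and Winston \cite{KW} and is used in \cite{LO,FW}, splits the cliques according to whether they contain a vertex of minimum degree. We run it until the missing edges form a matching, and charge each discarded vertex a weight that depends on the current missing degree. The recurrence behind the weights is like the one in \cite[Lemma 2.2]{FW}.

For $d\ge2$, let $\beta_d>1$ be the solution of
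\[ \beta^{-1}+\tfrac12\beta^{-d}=1. \]
The sequence $\beta_d$ is decreasing, and substitution shows that
\begin{equation}\label{beta}
\beta_2<1.37<\sqrt2,\qquad \beta_{13}<9/8,\qquad \beta_{21}<1.1,\qquad \beta_d\le d^{1/d}.
\end{equation}
For the last inequality, use $(1-\frac1{2d})^d\ge\frac12\ge\frac1d$.

\begin{lem}\label{peel}
Let $G$ be a graph with maximum missing degree $\Delta$, and let $\mathcal Q$ be a nonempty family of cliques of $G$. There are induced subgraphs $H_1\subseteq H_2\subseteq\cdots$, with $H_d=G$ whenever $d\ge\Delta$, such that $H_d$ has maximum missing degree at most $d$, the graph $H_1$ contains a member of $\mathcal Q$, and
\[ |\mathcal Q|\le c(H_1)\prod_{d\ge2}\beta_d^{\,|H_d|-|H_{d-1}|}. \]
\end{lem}

\begin{proof}
We use induction on $|G|$. If $\Delta\le1$, or $G$ has no vertices, take $H_d=G$ for all $d$. Otherwise let $v$ have missing degree $\Delta$. By the definition of $\beta_\Delta$, one of the following cases occurs.

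\medskip
\noindent{\bf Case 1:} At least $\beta_\Delta^{-1}|\mathcal Q|$ members of $\mathcal Q$ avoid $v$.

Apply induction to these cliques in $G-v$, obtaining a chain $(H'_d)$ with $H'_\Delta=G-v$. Put $H_d=H'_d$ for $d<\Delta$, and $H_d=G$ for $d\ge\Delta$. The exponent of $\beta_\Delta$ increases by one, and the other factors are unchanged.

\medskip
\noindent{\bf Case 2:} At least $\frac12\beta_\Delta^{-\Delta}|\mathcal Q|$ members of $\mathcal Q$ contain $v$.

Remove $v$ from these cliques and apply induction in $G[N(v)]$, obtaining a chain $(H'_d)$ with $H'_\Delta=G[N(v)]$. Let $H_d$ be $H'_d$ together with $v$ for $d<\Delta$, and put $H_d=G$ for $d\ge\Delta$. Then $c(H_1)=2c(H'_1)$, the exponent of $\beta_\Delta$ increases by $\Delta$, and the other factors are unchanged.

\medskip
In both cases the new chain has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{small}}

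\begin{proof}[Proof of (a)]
Let $G$ be $K_t$-minor free with $|G|=t+k$ and $c(G)\ge c_k$. We show that $G\cong B_k$. Apply Lemma \ref{peel} to all the cliques of $G$. Let $H_1\cong J(a,b)$ have slack $s$, and put $m=|G|-|H_1|$. By (\ref{Jk}),
\begin{equation}\label{ratio}
1\le\frac{c(G)}{c_k}\le(3/4)^s\prod_{d\ge2}(8\beta_d/9)^{|H_d|-|H_{d-1}|}.
\end{equation}
By (\ref{beta}), the number $8\beta_d/9$ is less than $1.22$ for all $d$, less than $1$ for $d\ge13$, and less than $0.98$ for $d\ge21$.

Lemma \ref{extra}(i) gives $|H_{12}|-|H_1|\le s+288$ and $|H_{20}|-|H_1|\le s+800$. With $u=|G|-|H_{20}|$, we obtain
\[ 1\le(3/4)^s\,1.22^{s+288}\,0.98^u\le1.22^{288}\,0.98^{s+u}. \]
Since $\ln1.22<0.2$ and $\ln0.98<-0.02$, it follows that $s+u\le2880$. Hence $m\le s+800+u\le3680$, and (\ref{Jk}) gives $a-s=2k+1-2m>12$.

Lemma \ref{extra}(ii) now applies to $H_{12}$ and gives $|H_{12}|-|H_1|\le s$. Returning to (\ref{ratio}), we find that
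\[ 1\le0.98^s\,(8\beta_{13}/9)^{|G|-|H_{12}|}. \]
Thus $s=0$ and $G=H_{12}=H_1\cong B_k$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $G$ be an extremal graph on $t+k$ vertices, so $G$ is saturated. We claim that the number of vertices incident to missing edges is bounded in terms of $k$.

If there are $2k+1$ disjoint missing edges, then $G$ is a spanning subgraph of $B_k$. It therefore equals $B_k$, and the claim holds. Otherwise some set $Z$ of at most $4k$ vertices meets every missing edge. The vertices outside $Z$ form a clique, and they fall into at most $2^{4k}$ classes according to their neighbors in $Z$. It suffices to show that a class containing an end $v$ of a missing edge $vz$ has at most $2k+1$ vertices.

Suppose not, and take the branch sets of a $K_t$-minor in $G+vz$. One of them contains $v$. At least $t-k$ of them are single vertices, so some $v'\ne v$ in the class of $v$ is a branch set by itself. Replace the branch set containing $v$ by $\{v\}$. Since $v$ and $v'$ have the same closed neighborhood in $G$, this gives a $K_t$-minor in $G$. The contradiction proves the claim.

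For large $t$, it follows that some vertex $v$ is adjacent to all others. A graph with such a vertex is $K_t$-minor free if and only if deleting $v$ leaves a $K_{t-1}$-minor free graph, and the deletion halves the number of cliques. Hence $f(t+k,t)=2f(t-1+k,t-1)$ for all large $t$, which proves (b).
\end{proof}

\section{The structure of graphs with no $K_t$-minor}\label{structure}

From now on $t$ is sufficiently large, and $L=t^{1/3}$. We will use that
\begin{equation}\label{prange}
2t-5\le3p\le2t-1.
\end{equation}
Throughout this section, $G$ is a graph on $n$ vertices with no $K_t$-minor.

\subsection{Cores and blocks}\label{cores}

A \emph{core} is an induced subgraph $J\cong J(a,b)$ of $G$ with $a\ge2t/3-L$. A core has slack less than $3L$, and it has between $4t/3-2L$ and $4t/3$ vertices.

\begin{lem}\label{outside}
At most $nM/t^2$ nonempty cliques of $G$ are contained in no core.
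\end{lem}

\begin{proof}
Every subgraph of $G$ has a vertex of degree $O(t\sqrt{\log t})$ \cite{Ko,Th}. We can therefore order the vertices so that each vertex $v$ and its later neighbors induce a graph $G_v$ on at most $t\log t$ vertices. Each nonempty clique lies in some $G_v$. Fix $v$, and let $\mathcal Q$ consist of the cliques of $G_v$ that lie in no core of $G$. It suffices to prove that $|\mathcal Q|\le M/t^2$.

We may assume that $\mathcal Q$ is nonempty. Apply Lemma \ref{peel} in $G_v$, and let $H_1\cong J(a,b)$ have slack $s$. As $H_1$ contains a member of $\mathcal Q$, it is not a core, so $a<2t/3-L$. For $1\le d<t$, we use the bound $\sqrt2$ for the weights $\beta_2,\dots,\beta_d$, and the bound $t^{1/d}$ for the later weights. By (\ref{Jcount}), this gives
\[ |\mathcal Q|\le M\,(9/8)^{(a-p)/2}\;2^{(|H_d|-|H_1|-s)/2}\;2^{t\log^2t/d}. \]

If $a<0.6t$, take $d=\lfloor L\rfloor$. Lemma \ref{extra}(i) gives
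\[ |\mathcal Q|\le M\,(8/9)^{t/30-1}\,2^{O(t^{2/3}\log^2t)}. \]
If $a\ge0.6t$, then $s\le0.2t$, and we take $d=\lfloor t/3\rfloor<a-s$. Lemma \ref{extra}(ii) gives
\[ |\mathcal Q|\le M\,(8/9)^{L/2-1}\,2^{O(\log^2t)}. \]
Both bounds are less than $M/t^2$.
\end{proof}

Fix a maximal collection of cores in which any two share at most $t$ vertices. For each core $J$ in the collection, its \emph{block} $X$ is the subgraph of $G$ induced by the union of all cores that share more than $t$ vertices with $J$. Then $J\subseteq X$, and by maximality every core lies in a block.

Each vertex of $X$ has at least $t-1$ neighbors in $J$, and hence at most $t/3+1$ non-neighbors there. Lemma \ref{extra}(ii) shows that $|X|-|J|<3L$. Each vertex of $X$ also lies in a core inside $X$, in which it has at most one non-neighbor. We obtain the following properties.
\begin{enumerate}
\item[(P1)] Each block $X$ satisfies $4t/3-2L\le|X|\le4t/3+3L$, and has maximum missing degree at most $6L$.
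\item[(P2)] Distinct blocks $X$ and $X'$ share at most $t+6L$ vertices. In particular, $|X'\setminus X|\ge t/4$.
\end{enumerate}
The \emph{deficit} of a block on $t+k$ vertices is $y=\max(0,\ell-k)$. By (P1), we have $y\le2L$.

\subsection{On the number of cliques in a block}\label{inblock}

One graph other than the $B_k$ needs attention. When $3p=2t-5$, let $B^*$ be the complete multipartite graph with one part of size three and $p$ parts of size two. It has $w+p+1$ vertices, clique number $w-1$, and $M$ cliques. We have $|B^*|+\omega(B^*)=2t-1$, and adding any missing edge increases the clique number. So $B^*$ is saturated by Lemma \ref{dense}. For other values of $t$, references to $B^*$ should be ignored.

\begin{lem}\label{blockcount}
Let $X$ be a block of deficit $y$. If $X$ is isomorphic to $B_{\ell-y}$ or $B^*$, then $c(X)=(8/9)^yM$. Otherwise $c(X)\le0.98\,(8/9)^yM$.
\end{lem}

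\begin{proof}
The first assertion is immediate. For the second, apply Lemma \ref{peel} to all the cliques of $X$. We get an induced subgraph $J\cong J(a,b)$, of slack $s$, such that with $m=|X|-|J|$,
\begin{equation}\label{blockeq}
c(X)\le1.37^m\,c(J)=M\,(9/8)^{(a-p)/2}\,2^{-s/2}\,1.37^m.
\end{equation}
If $a<0.6t$, then (P1) and Lemma \ref{extra}(i) give $c(X)\le M(8/9)^{t/30-1}2^{36L^2}$. This is small enough, since $y\le2L$. We may thus assume that $a\ge0.6t$. Then $a-s>6L$, so $m\le s$ by Lemma \ref{extra}(ii). If $s=0$, then $X=J\cong B_{\ell-y}$. So assume also that $s\ge1$, and write $|X|=t+k$.

\medskip
\noindent{\bf Case 1:} $k\le\ell$.

By (\ref{Jk}), we have $c(X)\le c_k(3/4)^s1.22^m\le0.98\,c_k$, and $c_k=(8/9)^yM$.

\medskip
\noindent{\bf Case 2:} $k>\ell$ and $a\le p$.

Here $y=0$, and (\ref{blockeq}) gives $c(X)\le(1.37/\sqrt2)^sM\le0.98M$.

\medskip
\noindent{\bf Case 3:} $k>\ell$ and $a>p$.

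Again $y=0$. Since $3a+2b+s=2t-1$, (\ref{prange}) forces $3p=2t-5$, $a=p+1$, $b=0$, and $s=1$. Thus $c(J)=3M/4$, and we may assume that $m=1$. Suppose the vertex of $X$ outside $J$ is adjacent to exactly one end of $i$ missing edges of $J$, and to neither end of $j$ of them. Then
\[ c(X)=\left(1+(2/3)^i3^{-j}\right)c(J), \]
and $(2/3)^i3^{-j}\le0.37$ by (\ref{blockeq}). If $(i,j)=(0,1)$, then $X\cong B^*$. Otherwise $(2/3)^i3^{-j}\le8/27$, so $c(X)\le35M/36\le0.98M$.
\end{proof}

\subsection{On the number of vertices covered by blocks}\label{cover}

A \emph{separation} of $G$ is a pair $(A,A')$ of sets with union $V(G)$ such that no edge joins $A\setminus A'$ to $A'\setminus A$. Its \emph{order} is $|A\cap A'|$.

\begin{lem}\label{separate}
Let $X$ and $X'$ be distinct blocks, and let $y$ be the deficit of $X$. There is a separation $(A,A')$ of order at most $w+y$ with $X\subseteq A$ and $X'\subseteq A'$.
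\end{lem}

\begin{proof}
Write $|X|=t+k$, so that $t-1-k\le w+y$. If there is no such separation, Menger's theorem gives $t-k$ disjoint paths from $X$ to $X'$. We take each path to meet $X$ only in its first vertex and $X'$ only in its last vertex; these two vertices may coincide. Let $S$ be the set of first vertices.

We claim that if $F$ is any set of at most $t/20$ missing edges within $S$, then $X+F$ is a minor of $G$. Keep only the paths that start at ends of members of $F$. They use at most $t/10$ vertices of $X'$. For each $uv\in F$ in turn, choose a new vertex $z_{uv}\in X'\setminus X$ that is not on a kept path and is adjacent to the last vertices of the paths from $u$ and $v$. By (P1) and (P2), the number of choices is at least
\[ t/4-12L-t/10-t/20>0. \]
Contracting each kept path into its first vertex, and then each $z_{uv}$ into $u$, proves the claim.

Let $J$ be the core defining $X$, and let $s<3L$ be its slack. By the claim, $S$ contains at most $s$ missing edges of $J$. Every other missing edge of $X$ meets $X\setminus J$, so there are at most $3L\cdot6L$ of those. As $3L+18L^2\le t/20$, we can apply the claim to all the missing edges within $S$.

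The result is a minor $H$ of $G$ with $t+k$ vertices, maximum missing degree at most $6L$, and $t-k\le\omega(H)<t$. Since $k\ge t/3-2L\ge72L^2+2$, Lemma \ref{dense} gives $h(H)\ge t$, a contradiction.
\end{proof}

\begin{lem}\label{union}
Let $X_1,\dots,X_r$ be any $r\ge1$ distinct blocks, with deficits $y=(y_1,\dots,y_r)$, and let $U$ be the union of their vertex sets. Then
\[ |U|\ge w+rp-\sigma(y). \]
If equality holds and $X_i\cong B_{\ell-y_i}$ for every $i$, then $c(G[U])=\Phi(y)$.
\end{lem}

\begin{proof}
We use induction on $r$. The case $r=1$ follows from the definition of the deficit. For $r\ge2$, Lemma \ref{separate} gives a separation $(A_1,A_2)$ of order at most $w+y_2$ with $X_1\subseteq A_1$ and $X_2\subseteq A_2$.

If $X_2\cong B_{\ell-y_2}$, we choose the separation so that $A_1\cap A_2$ is a clique, as follows. By (P1) and (P2), the graph $X_1\setminus X_2$ is connected and contains a neighbor of every vertex of $X_1$. Let $C$ be the component of $G-X_2$ containing it, and take $A_1=C\cup N(C)$ and $A_2=V(G)\setminus C$. By Lemma \ref{attach}, $N(C)$ is a clique of $X_2$, so it has at most $w+y_2$ vertices.

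Every block has at least $t/2$ vertices outside $A_1\cap A_2$, and by (P1) they induce a connected graph. So every block lies in exactly one of $A_1$ and $A_2$. This splits $y$ into a subsequence $y'$ beginning with $y_1$ and a subsequence $y''$ beginning with $y_2$, where
\[ \sigma(y')+\sigma(y'')=\sigma(y)-y_2,\qquad \Phi(y')+\Phi(y'')=\Phi(y)+2^{w+y_2}. \]
Let $U_1\subseteq A_1$ and $U_2\subseteq A_2$ be the corresponding unions. By induction,
\[ |U|=|U_1|+|U_2|-|U_1\cap U_2|\ge2w+rp-\sigma(y)+y_2-(w+y_2), \]
which is the required inequality.

Under the hypotheses of the last assertion, the bounds for $U_1$ and $U_2$ are both tight, and $U_1\cap U_2=A_1\cap A_2$ is a clique of order $w+y_2$. Hence $c(G[U])=\Phi(y')+\Phi(y'')-2^{w+y_2}=\Phi(y)$.
\end{proof}

\section{Counting cliques in graphs of any order}\label{exact}

In this section $n=w+qp-D$, where $q\ge1$ and $0\le D<p$. We give the constructions first. We then show that an extremal graph either contains $B$, which allows induction on $q$, or has the number of cliques given by one of the constructions.

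\subsection{The constructions}\label{constructions}

We use the standard fact that pasting two $K_t$-minor free graphs gives a $K_t$-minor free graph.

Let $\ell\ge y_1\ge\dots\ge y_q\ge0$. Start with $B_{\ell-y_1}$, and for each $i\ge2$ paste a copy of $B_{\ell-y_i}$ onto it along a clique of order $w+y_i$. The result has $w+qp-\sigma(y)$ vertices and $\Phi(y)$ cliques. Adding isolated vertices if necessary, we get
\begin{equation}\label{lower1}
f(n,t)\ge\Phi(y)\qquad\text{whenever }\sigma(y)\ge D.
\end{equation}

Next, an extremal graph on $w+p-D=t+\ell-D$ vertices contains a clique of order $w$. Indeed, it is complete if $D>\ell$, and it is $B_{\ell-D}$ if $D\le\ell-4000$. In the remaining cases, the proof of Theorem \ref{small}(b) shows that only boundedly many of its vertices meet missing edges. Pasting $q-1$ copies of $B$ along this clique gives
\begin{equation}\label{lower2}
f(n,t)\ge(q-1)(M-2^w)+f(t+\ell-D,t).
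\end{equation}

\subsection{The extremal graphs}

\begin{lem}\label{reduce}
Let $G$ be an extremal graph on $n$ vertices. Then $G$ has no induced $B^*$. If $G$ has an induced $B$, then $c(G)\le f(n-p,t)+M-2^w$.
\end{lem}

\begin{proof}
Let $X$ be an induced $B$ or $B^*$. For each component $C$ of $G-X$, Lemma \ref{attach} shows that $N(C)$ is a clique of order at most $w$. Paste disjoint copies of the graphs $G[C\cup N(C)]$, each along $N(C)$, onto a single $K_w$. The resulting graph $G'$ has no $K_t$-minor, and it has $n-|X|+w$ vertices and $c(G)-M+2^w$ cliques.

If $X\cong B$, then $|G'|=n-p$ and the inequality follows. If $X\cong B^*$, then $|G'|=n-p-1$. Pasting $B$ along the $K_w$ and adding an isolated vertex then gives a $K_t$-minor free graph with $n$ vertices and $c(G)+1$ cliques, which is impossible.
\end{proof}

\begin{lem}\label{noB}
Let $q\ge2$, and let $G$ be an extremal graph on $n$ vertices with no induced $B$. Then $1\le D\le13$, and $c(G)=\Phi(y)$ for some $y_1\ge\dots\ge y_q\ge1$ with $\sigma(y)=D$.
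\end{lem}

\begin{proof}
Put $\theta=8/9$. Let $X_1,\dots,X_r$ be all the blocks of $G$, with deficits $y_1\ge\dots\ge y_r$. None of them is $B$ or $B^*$, so each has at most $0.98M$ cliques by Lemma \ref{blockcount}.

We have $f(t+\ell-D,t)\ge(\theta^D-o(1))M$. This follows from the example $B_{\ell-D}$ if $D\le\ell$, and it is trivial if $D>\ell$. Also $2^w=o(M)$ and $n\le2qt$. Hence (\ref{lower2}) and Lemma \ref{outside} give
\begin{equation}\label{sandwich}
q-1+\theta^D-o(1)q\ \le\ \frac{c(G)}M\ \le\ \sum_{i=1}^r\frac{c(X_i)}M+o(1)q\ \le\ 0.98r+o(1)q.
\end{equation}

We first bound the number of blocks and their deficits. By (\ref{sandwich}) we have $r\ge1$, and Lemma \ref{union} gives
\begin{equation}\label{vertices}
qp-D\ge rp-\sigma(y)\ge r(p-4L).
\end{equation}
Thus $r\le(1+o(1))q$, and (\ref{sandwich}) forces $q\le50$. Hence $r\le q$. As (\ref{sandwich}) rules out $r\le q-1$, we have $r=q$, and then $\sigma(y)\ge D$ by (\ref{vertices}). Bounding all terms but one in (\ref{sandwich}) by $0.98$, we also get
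\[ \theta^{y_i}\ge c(X_i)/M\ge0.02(q-1)-o(1)\ge0.01 \]
for each $i$. In particular, $y_i\le40$.

We next identify the blocks. Let $P(y)=\sum_i\theta^{y_i}$. By (\ref{lower1}), we have $c(G)\ge(P(y)-o(1))M$. If some $X_i$ were not isomorphic to $B_{\ell-y_i}$, then (\ref{sandwich}) and Lemma \ref{blockcount} would give $c(G)\le(P(y)-0.0002+o(1))M$. So $X_i\cong B_{\ell-y_i}$ for every $i$. It follows that $y_i\ge1$ for every $i$, and that $c(G)=(P(y)+o(1))M$.

Suppose that $\sigma(y)>D$. Form $y'$ by increasing $y_1$ by one and decreasing $y_q$ by one. Then $\sigma(y')=\sigma(y)-1\ge D$, while
\[ P(y')-P(y)=\frac{\theta^{y_q}}8-\frac{\theta^{y_1}}9\ge\frac{0.01}{72}. \]
By (\ref{lower1}), this contradicts the extremality of $G$. Therefore $D=\sigma(y)\ge1$. The blocks then cover $G$ and equality holds in Lemma \ref{union}, so $c(G)=\Phi(y)$.

It remains to show that $D\le13$. Let $\psi(x)=1-\theta^x$, a concave function with $\psi(0)=0$. By (\ref{sandwich}), we have $\sum_i\psi(y_i)\le\psi(D)+o(1)$. The sequence $y$ belongs to a finite set that does not depend on $t$, and $D=\sigma(y)$. So for large $t$,
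\begin{equation}\label{loss}
\sum_i\psi(y_i)\le\psi(D).
\end{equation}
Suppose that $D\ge14$, and put $u=y_2+\dots+y_q=(D-y_1)/2\ge1$.

If $y_1\ge4$, then $y_1+u\ge9$. Since $\theta^4+\theta^9<1$ and $\psi$ is subadditive,
\[ \psi(D)=\psi(y_1)+\left(\theta^{y_1}+\theta^{y_1+u}\right)\psi(u)<\psi(y_1)+\psi(u)\le\sum_i\psi(y_i). \]
If $y_1\le3$, concavity gives $\psi(y_i)\ge y_i\psi(y_1)/y_1$. Checking $y_1=1,2,3$, we find that
\[ \sum_i\psi(y_i)\ge\frac{D+y_1}{2y_1}\,\psi(y_1)\ge0.83+0.04(D-14), \]
whereas $\psi(D)\le0.81+0.03(D-14)$. Both cases contradict (\ref{loss}).
\end{proof}

\subsection{Proofs of Theorems \ref{all} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{all}]
The lower bounds are (\ref{lower1}) and (\ref{lower2}). We prove the upper bounds by induction on $q$. For $q=1$, part (a) is trivial and part (b) follows from Theorem \ref{small}(a).

Let $q\ge2$, and let $G$ be extremal. If $G$ has no induced $B$, then Lemma \ref{noB} gives the result. Otherwise $f(n,t)\le f(n-p,t)+M-2^w$ by Lemma \ref{reduce}, and we apply induction. For part (b), note that appending a zero to $y$ preserves $\sigma(y)$ and adds $M-2^w$ to $\Phi(y)$.
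\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=(M-2^w)/p$. The bound to be proved equals
\[ (q-1)(M-2^w)+M-D\lambda. \]
For $D=0$, this is $f(n,t)$ by Theorem \ref{all}(b). We check that the bound is strict for $D>0$. Put $R=f(n,t)-(q-1)(M-2^w)$, and apply Theorems \ref{small} and \ref{all}.
\begin{itemize}
\item If $1\le D\le13$, then $y_1\ge1$ in Theorem \ref{all}(b), so $R\le8M/9<M-D\lambda$.
\item If $14\le D\le\ell-4000$, then $D<p/2$, so $R=(8/9)^DM<M/2<M-D\lambda$.
\item If $D>\ell-4000$, then $R\le2^{t+4000}<\lambda\le M-D\lambda$.
\end{itemize}

Every $(B,w)$-cockade attains the bound, because $B$ does and equality is preserved by pasting along a clique of order $w$. Conversely, suppose that $G$ attains it. Then $G$ is extremal and $D=0$. We show by induction on $n$ that $G$ is a cockade. If $q=1$, then $G\cong B$ by Theorem \ref{small}(a).

If $q\ge2$, then $G$ has an induced subgraph $X\cong B$ by Lemma \ref{noB}. All maximal cliques of $X$ have order $w$. By Lemma \ref{attach}, for each component $C$ of $G-X$ we can extend $N(C)$ to such a clique $K_C$. Then $G$ is obtained by pasting the smaller graphs $G_C=G[C\cup K_C]$ onto $X$, and
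\[ c(G)=M+\sum_C\left(c(G_C)-2^w\right)\le M+\lambda\sum_C|C|=2^w+\lambda(n-w). \]
Since equality holds, each $G_C$ attains the bound. By induction each $G_C$ is a cockade, and so is $G$.
\end{proof}

\section{Concluding remarks}

We have not evaluated the constants $\rho_k$ for $k<4000$. The $(t-2)$-trees on $t+k$ vertices have no $K_t$-minor and have $(k+3)2^{t-2}$ cliques \cite{Wo1}. Together with the graphs $B_k$, they show that
\[ \rho_k\ge\tfrac14\max\left\{k+3,\ 3(9/8)^k\right\}. \]
We conjecture that equality holds for every $k$. This would make Theorem \ref{all} explicit for all $n$.

The second term in this maximum first exceeds the first at $k=16$, and $B_{16}$ exists exactly when $t\ge50$. This agrees with Wood's conjecture \cite{Wo1} that the formula $f(n,t)=2^{t-2}(n-t+3)$ holds if and only if $t\le49$. Our argument needs $t$ to be much larger, so it does not settle that conjecture.

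Fox and Wei \cite{FW} conjectured that the bound $3^{2t/3+o(t)}n$ also holds for graphs with no $K_t$-subdivision; see \cite{FW2} for an upper bound. Our proof does not extend to subdivisions, because Lemma \ref{dense} relies on contracting edges. It would be interesting to know whether the $(B,w)$-cockades remain extremal in that larger class.

\end{document}
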